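\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title{Stability of classical and quantum solids with long range interactions beyond the harmonic approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that Peierls' stability criterion for a solid with power-law springs $1/x^{\alpha}$ survives anharmonicity of arbitrary strength. The anharmonic energy is a general reflection symmetric function of the displacements in a unit cell. It need not be convex or monotone. The proof rests on an optimal upper bound for the amplitude of each phonon mode, which does not depend on the anharmonic energy and holds in every dimension and at every temperature. It follows that a chain is stable precisely for $\alpha<2$ at $T>0$, and precisely for $\alpha<3$ in its quantum ground state. For $d<\alpha\le d+2$ the harmonic theory is asymptotically exact: long-wavelength phonons are sharp and unrenormalised, and the displacement in an unstable solid becomes Gaussian with the harmonic variance. For chains at $T>0$ we also establish the threshold $\alpha=2$ without reflection symmetry.
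\end{abstract}
\maketitle

\section{Introduction}

Whether a crystal withstands its own vibrations depends on the dimension $d$ and on the range of the forces. With short range forces, thermal phonons destroy positional order for $d\le2$ \cite{peierls,mermin}. Chowdhury and Dutta \cite{CD} applied Peierls' argument to harmonic springs whose strength decays as $1/x^\alpha$. They found that a chain is stable for $\alpha<2$ at positive temperature, and for $\alpha<3$ against zero-point motion. Their calculation treats the phonons as independent, which they are not in an anharmonic solid.

The hard part of the anharmonic problem is to bound the fluctuations from above. Brascamp, Lieb and Lebowitz \cite{BLL,BL} did so for uniformly convex potentials and asked whether convexity is needed. Later work covers wider classes of convex potentials \cite{MP}, and non-convex ones in perturbative regimes \cite{CDM,ABKM}. Sellke \cite{sellke} proved localisation of classical scalar fields on a large class of graphs for even pair potentials with $\phi'(t)\ge\min\{\epsilon t,(1+\epsilon)/t\}$, $t>0$. Scaling limits for classes of non-convex gradient models are obtained in \cite{BCS}. Among long range systems, Pei \cite{pei} has bounded the displacements in the classical one-dimensional Riesz gas, using log-concavity. To our knowledge, no stability result was available for a long range solid with general multi-well bonds at all temperatures, classical or quantum.

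The other standard tool is the infrared bound \cite{FSS,DLS,FILS}, which allows general on-site anharmonicity \cite{KKK}. It is derived by reflecting in planes that cut bonds, and requires the Boltzmann factor of the cut bonds to be a positive definite kernel. This fails for a double-well bond. Reflections in planes of atoms have no such restriction. They give spectral representations and monotonicity properties of the two-point function (see, for example, \cite{ADC}), but these compare the two-point function only with itself.

In this work we show that reflections in planes of atoms also control the phonon \emph{self-energy}, the difference between the exact and the harmonic inverse susceptibilities. The consequence is that anharmonicity can soften the solid by at most an explicit, universal amount of order $k^2$. Together with a lower bound of Bogoliubov type, this confines every mode between two harmonic expressions (Result 1). We deduce the complete stability criterion (Result 2). When the range is long enough to change the dispersion law, the $k^2$ terms are negligible and even the harmonic constants are exact (Result 3). That a long range term is not renormalised is a familiar prediction of the renormalisation group \cite{FMN,sak}; here it is proved without a small parameter.

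\section{Long Range Interactions with Anharmonicity}

Consider atoms of mass $M$ labelled by $x\in\Lambda=(\mathbb Z/L\mathbb Z)^d$, with $L\ge4$ even and $N=L^d$. The displacements are $q_x\in\mathbb R^n$. We fix the centre of mass, $\sum_xq_x=0$, and set $\hbar=k_B=1$. The potential energy is
\be
U=\frac14\sum_{x\in\Lambda}\sum_{z\in\mathbb Z^d\setminus0}K_z|q_x-q_{x+z}|^2+W,\qquad
W=\sum_{x\in\Lambda}w\big((q_{x+y})_{y\in\{0,1\}^d}\big),
\ee
where $K_z=|z|^{-\alpha}$ and $\alpha>d$. We make two assumptions on the cell energy $w$.
\begin{itemize}
\item[(H1)] $w$ is non-negative, $C^2$, unchanged by a common shift of its arguments, and $|\nabla w|+|\nabla^2w|\le C(1+w)$.
\item[(H2)] $w$ is unchanged when its arguments are permuted by any of the reflections $y_j\mapsto1-y_j$ of the cell.
\end{itemize}
Examples are nearest neighbour potentials $\lambda(|q_x-q_{x'}|^2-1)^2$ and, for $n=1$, $\lambda[1-\cos(q_x-q_{x'})]$, with any $\lambda>0$. Many-body terms are allowed. The constants $c,C,\kappa$ below never depend on $L$ or on the wave vector $k\in(2\pi/L)\mathbb Z^d\cap(-\pi,\pi]^d$.

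We use the same letter for a translation invariant operator and its Fourier transform. The harmonic energy is $\frac12q\cdot Aq$, and we shall compare $A$ with a short range operator $A_0$:
\be
A(k)=\sum_zK_z\Big(1-\prod_{j}\cos k_jz_j\Big),\qquad
A_0(k)=\sum_zK_z\Big(1-\prod_{j:\,z_j\ {\rm odd}}\cos k_j\Big),\qquad B=A-A_0 .
\ee
With $\Delta(k)=2\sum_j(1-\cos k_j)$, we have $A\ge\Delta$ and $0\le A_0\le C\Delta$. The quantities of interest are
\be
S(k)=\sum_xe^{-ik\cdot x}\av{q_xq_0^{T}},\qquad
\delta^2=\av{|q_0|^2}=\frac1N\sum_{k\ne0}{\rm tr}\,S(k).
\ee
By reflection symmetry $S(k)$ is a real symmetric matrix, even in each $k_j$. Matrix inequalities are meant in the sense of quadratic forms.

We begin with the classical solid at $T>0$. For the moment, release the centre of mass and add $\frac\varepsilon2\sum_x|q_x|^2$ to $U$. The centre of mass decouples from the modes $k\ne0$. By dominated convergence, the second moments of these modes return to their original values as $\varepsilon\to0$. Put $u=q/\sqrt T$, and define the susceptibility and the self-energy by
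\be
\chi=\av{uu^T}>0,\qquad \Sigma=\chi^{-1}-A .
\ee

\emph{The self-energy across a plane of atoms.} Let $\theta$ be the reflection $x_1\mapsto-x_1$. It fixes $\Pi=\{x:x_1=0\text{ or }L/2\}$. Let $\Lambda_+=\{x:0<x_1<L/2\}$, and write $q_+=(q_x)_{x\in\Lambda_+}$ and $q_-=(q_{\theta x})_{x\in\Lambda_+}$. No cell meets both $\Lambda_+$ and $\theta\Lambda_+$. Hence, by (H2), there is a function $U_+$ with
\be
U=U_+(q_+,q_\Pi)+U_+(q_-,q_\Pi)-q_+\cdot Jq_-,\qquad J_{xy}=\sum_{m\in\mathbb Z^d}K_{x-\theta y+Lm}.
\label{split}
\ee
In block notation $A_{+-}=-J$. The matrix $J$ is positive semidefinite (Appendix I).

Introduce the Hubbard--Stratonovich variable $\xi=J^{1/2}(u_++u_-)+\eta$, where $\eta$ is an independent standard Gaussian vector. The joint density of $(u,\xi)$ is proportional to
\[
\exp\Big(-U/T-\tfrac12\big|\xi-J^{1/2}(u_++u_-)\big|^2\Big).
\]
The terms $u_+\cdot Ju_-$ cancel. Given $b=(u_\Pi,\xi)$, the vectors $u_+$ and $u_-$ are therefore independent and identically distributed. In particular
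\be
\av{\ell(u_+,b)\,\ell(u_-,b)}\ge0\qquad\text{for every real linear function }\ell .
\label{rp}
\ee

We compute in two ways the $(+,-)$ block of the inverse of the second-moment matrix of $(u,\xi)$. The second-moment matrix of $(u,\eta)$ is $\chi\oplus1$. The inverse in question thus has the quadratic form $u\cdot\chi^{-1}u+|\xi-J^{1/2}(u_++u_-)|^2$, and its $(+,-)$ block is
\[
(\chi^{-1})_{+-}+J=\Sigma_{+-}.
\]
Alternatively, subtract from $u_\pm$ their orthogonal projections in $L^2$ onto the span of the components of $b$. The two projections coincide by symmetry. The remainders have a second-moment matrix $\left(\begin{smallmatrix}P&P'\\P'&P\end{smallmatrix}\right)$ with $P\pm P'>0$, and $P'\ge0$ by Eqn.(\ref{rp}). By the Schur complement formula, the inverse of this matrix is the $(u_+,u_-)$ part of the full inverse. Comparing off-diagonal blocks gives
\be
\Sigma_{+-}=\tfrac12\big[(P+P')^{-1}-(P-P')^{-1}\big]\le0 .
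\label{self}
\ee

\emph{Passage to Fourier space.} Fix $k=(k_1,k_\perp)$ and $e\in\mathbb R^n$. Let $s(r)=\sum_{z_\perp}e^{-ik_\perp\cdot z_\perp}\,e\cdot\Sigma(r,z_\perp)e$, a real even function on $\mathbb Z/L\mathbb Z$. Testing Eqn.(\ref{self}) on the vector $a_{x_1}e^{ik_\perp\cdot x_\perp}e$ yields
\be
\sum_{r,r'=1}^{L/2-1}a_ra_{r'}\,s(r+r')\le0\qquad\text{for all real }a_r.
\label{hankel}
\ee
Put $c_r=\cos^2(k_1/2)+(-1)^r\sin^2(k_1/2)-\cos k_1r$. Since $L$ is even and $e^{ik_1L}=1$, summing three geometric series gives
\be
\sum_{r=0}^{L-1}c_r\lambda^r=\frac{1-\lambda^L}{1-\lambda^2}\;\frac{2\lambda^2\sin^2k_1}{1-2\lambda\cos k_1+\lambda^2}.
\ee
This polynomial is non-negative on the real line, vanishes at $0$, and has degree at most $L-2$. It is therefore a sum of two squares of real polynomials of the form $\sum_{r=1}^{L/2-1}a_r\lambda^r$. By Eqn.(\ref{hankel}), $\sum_rc_rs(r)\le0$. In other words $\Sigma(k)\ge({\cal I}_1\Sigma)(k)$, where
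\[
({\cal I}_jF)(k)=\cos^2(k_j/2)\,F|_{k_j=0}+\sin^2(k_j/2)\,F|_{k_j=\pi}.
\]
The same holds in each direction. The maps ${\cal I}_j$ preserve inequalities, so $\Sigma\ge{\cal I}\Sigma$ with ${\cal I}={\cal I}_1\cdots{\cal I}_d$. Now ${\cal I}_j$ sends $\cos k_jz_j$ to $1$ for even $z_j$ and to $\cos k_j$ for odd $z_j$. Thus ${\cal I}A=A_0$, and
\be
\chi^{-1}(k)\ge A(k)-A_0(k)+({\cal I}\chi^{-1})(k)\ge B(k).
\ee
Since $A_{+-}\le0$, the same Fourier argument applied to $A$ shows that $B\ge0$. Letting $\varepsilon\to0$, we obtain
\be
B(k)\,\chi(k)\le1\qquad(k\ne0).
\label{ir}
\ee
For the classical solid this says $S(k)\le T/B(k)$. It takes the place of the equipartition formula $S(k)=T/A(k)$.

\section{Effects of Quantum Fluctuations}

Now let $H=-\nabla^2/2M+U$ act on functions of the constrained displacements. For fixed $L$ it has discrete spectrum, a unique ground state, and ${\rm Tr}\,e^{-\beta H}<\infty$. We first take $T=1/\beta>0$. By the Feynman--Kac formula \cite{simon}, the positions are described by $\beta$-periodic paths $q(\tau)$ with law proportional to
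\be
e^{-V}d\mu,\qquad V=\int_0^\beta W(q(\tau))\,d\tau ,
\label{fk}
\ee
where $\mu$ is Gaussian with covariance $(-M\partial_\tau^2+A)^{-1}$. The variance of a harmonic mode of stiffness $t$ is
\be
\Phi(t)=T\sum_{\nu\in2\pi T\mathbb Z}\frac1{M\nu^2+t}=\frac{1}{2\sqrt{Mt}}\coth\frac{\sqrt{t/M}}{2T}.
\ee
The classical solid is included by taking constant paths and keeping only $\nu=0$, so that $\Phi(t)=T/t$. At $T=0$ we have $\Phi(t)=1/(2\sqrt{Mt})$. In all cases $\Phi(0)=\infty$ and
\be
\Phi(t)/r\le\Phi(rt)\le\Phi(t)\qquad(r\ge1).
\label{scale}
\ee

\emph{Upper bound.} Put $u=\beta^{-1/2}\int_0^\beta q\,d\tau$, $\tilde q=q-\beta^{-1/2}u$ and $\chi=\av{uu^T}$. With the pinning term $\varepsilon$, the law of the paths is a product of identical single-atom measures, weighted by the exponential of minus the time integral of the interaction. The cross term of Eqn.(\ref{split}) splits as
\[
\int_0^\beta q_+\cdot Jq_-\,d\tau=u_+\cdot Ju_-+\int_0^\beta\tilde q_+\cdot J\tilde q_-\,d\tau .
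\]
The variable $\xi$, defined as before, cancels the first part. Given $\xi$ and the paths on $\Pi$, the two halves have identical weights and are coupled only by $\exp\int\tilde q_+\cdot J\tilde q_-\,d\tau$. Expanding the exponential shows that this is a positive semidefinite kernel, so Eqn.(\ref{rp}) still holds. (To justify the expansion, restrict to $\sup_\tau|q_\pm|\le R$ and let $R\to\infty$.) The rest of the derivation used only Eqn.(\ref{rp}) and symmetry. Hence Eqn.(\ref{ir}) holds for the quantum solid.

To pass to equal times we follow Falk and Bruch \cite{FB,DLS}. Fix $k\neq0$ and a unit vector $e$. Let $f$ be the unit vector proportional to $e\cos(k\cdot x)$, and let $Q=f\cdot q$. In terms of the levels $E_a$ of $H$ and their Gibbs weights $p_a$, the distribution of oscillator strength is
\be
\rho(d\omega)=2M\sum_{E_{a'}>E_a}(p_a-p_{a'})(E_{a'}-E_a)|Q_{aa'}|^2\,\delta_{E_{a'}-E_a}(d\omega).
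\ee
It is a probability measure, by the sum rule $\sum_{a'}(E_{a'}-E_a)|Q_{aa'}|^2=1/2M$. The thermal average of this sum rule converges absolutely, because $Q^2$ is bounded by a multiple of $H$ for fixed $L$. The eigenfunction expansion of $G(\nu)=\int_0^\beta\cos(\nu\tau)\av{Q(\tau)Q(0)}\,d\tau$ gives
\be
G(\nu)=\int\frac{\rho(d\omega)}{M(\omega^2+\nu^2)}\quad(\nu\ne0),\qquad
\int\frac{\rho(d\omega)}{M\omega^2}\le G(0)=e\cdot\chi(k)e\le\frac1{B(k)} .
\label{lehmann}
\ee
The function $y/(1+M\nu^2y)$ is increasing and concave for $y>0$. Jensen's inequality with $y=1/M\omega^2$ gives $G(\nu)\le1/(M\nu^2+B(k))$. Therefore
\be
e\cdot S(k)e=T\sum_\nu G(\nu)\le\Phi(B(k)).
\label{upper}
\ee

\emph{Energy bound.} The law (\ref{fk}) is also proportional to $e^{-V'}d\mu'$, where $\mu'$ is the Gaussian measure with $A/2$ in place of $A$ and $V'=\int(\frac14q\cdot Aq+W)\,d\tau$. Since $V'$ and $e^{-V'}$ are negatively correlated, $\av{V'}\le\int V'd\mu'$. Under $\mu'$ the mean of $q\cdot Aq$ is $n\sum_{k\ne0}A\,\Phi(A/2)\le CN$. As $A\ge\Delta$, the differences of neighbouring displacements are then Gaussian with bounded variance. By (H1), $w$ grows at most exponentially in these differences. Hence
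\be
\av{q\cdot Aq}+\av W\le CN .
\label{energy}
\ee
Translation invariance and (H1) give $\av{|\nabla w|+|\nabla^2w|}\le C$. Because $w$ depends only on differences, there is a constant $\kappa$ such that
\be
\av{\nabla^2W}\le\kappa\Delta .
\label{hess}
\ee

\emph{Lower bound.} Here we use the usual integration by parts \cite{mermin,BLL}, carried out on paths. Let $h(\tau)$ be a fixed periodic path with $\sum_xh_x=0$ and $\|h\|^2=\int(M|\dot h|^2+h\cdot Ah)\,d\tau<\infty$. Let $\partial_h$ be the derivative along $h$, and put
\[
\Xi=\int_0^\beta q\cdot(-M\partial_\tau^2+A)h\,d\tau+\partial_hV .
\]
Gaussian integration by parts, first for a general $F$ and then for $F=\Xi$, gives
\be
\av{\partial_hF}=\av{F\,\Xi},\qquad
\av{\Xi^2}=\|h\|^2+\av{\partial_h^2V}\le\|h\|^2+\kappa\int_0^\beta h\cdot\Delta h\,d\tau .
\label{ibp}
\ee
This is legitimate for every $F$ that we use, since $|\partial_hV|$ and $|\partial_h^2V|$ are bounded by multiples of $1+V$, and $(1+V)^2e^{-V}$ is bounded.

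Take any $f\neq0$ with $\sum_xf_x=0$, and set
\[
Q=f\cdot q(0),\qquad v=f\cdot\Phi(A+\kappa\Delta)f,\qquad
h(\tau)=T\sum_\nu\cos(\nu\tau)\,(M\nu^2+A+\kappa\Delta)^{-1}f .
\]
Then $\partial_hQ=v$ and $\av{\Xi^2}\le v$. The choices $F=Q$ and $F=e^{iQ}$, with the Cauchy--Schwarz inequality, yield
\be
\av{Q^2}\ge v,\qquad|\av{e^{iQ}}|\le v^{-1/2}.
\label{lower}
\ee
Since $\av{Q\,\Xi}=v$, we also have $\av{(\Xi-Q)^2}\le\av{Q^2}-v$. For $Z=Q/\sqrt v$ and a bounded $C^1$ function $\psi$ with bounded derivative, Eqn.(\ref{ibp}) gives
\[
\av{\psi'(Z)-Z\psi(Z)}=v^{-1/2}\av{\psi(Z)(\Xi-Q)}.
\]
Let ${\cal N}$ be a standard normal variable. Stein's lemma \cite{NP} states that for continuous $F:\mathbb R\to[0,1]$, the equation $\psi'(z)-z\psi(z)=F(z)-\av{F({\cal N})}$ has a solution with $|\psi|\le\sqrt{\pi/2}$ and $|\psi'|\le2$. The total variation distance therefore obeys
\be
d_{TV}(Z,{\cal N})^2\le\frac\pi2\Big(\frac{\av{Q^2}}v-1\Big).
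\label{tv}
\ee

The constants in Eqns.(\ref{energy}) and (\ref{hess}) are uniform for $T\le1$. Letting $T\to0$ at fixed $L$ extends Eqns.(\ref{upper}), (\ref{energy}), (\ref{lower}) and (\ref{tv}) to the ground state. We have proved the following.

\medskip\noindent\textbf{Result 1.} \emph{Assume (H1) and (H2). For the classical solid at any $T>0$, for the quantum solid at any $T\ge0$, and for all $k\ne0$,}
\be
\Phi\big(A(k)+\kappa\Delta(k)\big)\;\le\;S(k)\;\le\;\Phi\big(A(k)-A_0(k)\big).
\label{main}
\ee

For $T>0$, no smaller upper bound holds for all $w$, at any $k$ or $L$. Indeed $\frac12q\cdot A_0q$ is the sum over cells of
\[
w_0=\frac12\sum_{y'\in\{0,1\}^d}A(\pi y')\Big|2^{-d}\sum_{y\in\{0,1\}^d}(-1)^{y\cdot y'}q_y\Big|^2 .
\]
For $0<t<1$, the function $w=Re^{-tw_0/R}$ satisfies (H1) and (H2). Moreover $w-R\ge-tw_0$, with equality in the limit $R\to\infty$. Since $A-tA_0\ge(1-t)A$, dominated convergence gives $S(k)\to\Phi(A-tA_0)$. Now let $t\to1$.

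\section{Stability Criteria}

Let $\delta_{\rm h}^2=\frac nN\sum_{k\ne0}\Phi(A(k))$ be the harmonic value of $\delta^2$. The behaviour of $A$ at small $k$ is recalled in Appendix I. It shows that $\delta^2_{\rm h}$ stays bounded as $L\to\infty$ if the Peierls integral
\be
{\cal P}=\int_{(-\pi,\pi]^d}\Phi(A(k))\,d^dk
\ee
is finite, and that $\delta^2_{\rm h}\to\infty$ otherwise.

Appendix I also gives $B\ge cA$ for $|k|\le k_0$, for some $k_0>0$. By Eqns.(\ref{main}) and (\ref{scale}), these modes contribute at most $\delta_{\rm h}^2/c$ to $\delta^2$. By Eqn.(\ref{energy}), the remaining modes contribute
\be
\frac1N\sum_{|k|>k_0}{\rm tr}\,S(k)\le\frac{C}{k_0^{2}} .
\label{uv}
\ee
In the other direction, $A+\kappa\Delta\le(1+\kappa)A$ gives $\delta^2\ge\delta_{\rm h}^2/(1+\kappa)$. As $\delta^2_{\rm h}$ is bounded away from zero, $\delta^2$ and $\delta_{\rm h}^2$ are comparable.

Crystalline order can also be tested through the Bragg intensity at wave vector $g\in\mathbb R^n$,
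\be
I(g)=\Big\langle\Big|\frac1N\sum_xe^{ig\cdot q_x}\Big|^2\Big\rangle=\frac1N\sum_x\av{e^{ig\cdot(q_x-q_0)}},\qquad
I(g)^{1/2}\ge|\av{e^{ig\cdot q_0}}|\ge1-|g|\av{|q_0|}.
\label{bragg}
\ee
Suppose ${\cal P}=\infty$, and put $\varphi(x)=\frac1N\sum_{k\ne0}\cos(k\cdot x)\min\{\Phi(A+\kappa\Delta),R\}$. Parseval's identity gives $\sum_x\varphi(x)^2\le R^2$, so $\varphi(x)\le1$ outside a set of at most $R^2$ sites. For $Q=g\cdot(q_x-q_0)$ we have $v\ge2|g|^2[\varphi(0)-\varphi(x)]$. When $L\to\infty$ and then $R\to\infty$, $\varphi(0)$ diverges. Eqn.(\ref{lower}) then forces $I(g)\to0$ for $g\neq0$. We conclude:

\medskip\noindent\textbf{Result 2.} \emph{Under the assumptions of Result 1, $c\,\delta_{\rm h}^2\le\delta^2\le C\delta_{\rm h}^2$ for all $L$. If ${\cal P}<\infty$ the solid is stable: $\delta^2$ is bounded, and $\inf_LI(g)>0$ whenever $|g|\sup_L\delta<1$. If ${\cal P}=\infty$ it is unstable: $\delta^2\to\infty$, and $I(g)\to0$ for every $g\ne0$.}
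\medskip

The cases are listed in Table \ref{tab}. The threshold in $d=2$ is $\alpha=4$. The value $3$ given in \cite{CD} comes from using the one-dimensional dispersion law, which does not apply in $d=2$ when all pairs are coupled.

\begin{table}[h]
\caption{Stability of anharmonic solids. Every entry holds for every $w$ satisfying (H1) and (H2).}
\label{tab}
\begin{tabular}{|l||l|l|}
\hline
Dimension&Classical or quantum, $T>0$&Quantum, $T=0$\\
\hline\hline
$d=1$&Stable for $1<\alpha<2$, unstable for $\alpha\ge2$&Stable for $1<\alpha<3$, unstable for $\alpha\ge3$\\
$d=2$&Stable for $2<\alpha<4$, unstable for $\alpha\ge4$&Stable\\
$d\ge3$&Stable&Stable\\
\hline
\end{tabular}
\end{table}

More can be said when $\alpha\le d+2$, for then $\Delta/A\to0$ as $k\to0$. By Eqn.(\ref{scale}), both sides of Eqn.(\ref{main}) are $(1+o(1))\Phi(A)$. If ${\cal P}=\infty$, Eqn.(\ref{uv}) shows that the modes outside any fixed neighbourhood of $k=0$ are negligible. For $Q=e\cdot q_0$, that is $f_x=e(\delta_{x,0}-1/N)$, both $\av{Q^2}$ and $v$ are then asymptotic to $\delta_{\rm h}^2/n$. The right side of Eqn.(\ref{tv}) thus tends to zero.

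We can also locate the phonon frequency. Return to the unit mode $f$ of Eqn.(\ref{lehmann}). Use Eqn.(\ref{ibp}) with $h=\sqrt{2/\beta}\cos(\nu\tau)f$, $\nu\neq0$, and $F=\int h\cdot q\,d\tau$. As $\partial_hF=1$ and $\av{F^2}=G(\nu)$, we get $G(\nu)\ge1/(M\nu^2+A+\kappa\Delta)$. Hence
\[
\int\frac{\nu^2\omega^2}{\nu^2+\omega^2}\,\rho(d\omega)=\nu^2\big(1-M\nu^2G(\nu)\big)\le\frac{A+\kappa\Delta}M .
\]
Letting $\nu\to\infty$ bounds $\int\omega^2d\rho$, while Eqn.(\ref{lehmann}) bounds $\int\omega^{-2}d\rho$. With the harmonic frequency $\omega_k=\sqrt{A(k)/M}$, the two bounds combine to
\be
\int\Big(\frac\omega{\omega_k}-\frac{\omega_k}\omega\Big)^2\rho(d\omega)\le\frac{\kappa\Delta(k)}{A(k)}+\frac{A_0(k)}{B(k)}\le C\,\frac{|k|^2}{A(k)}\qquad(0<|k|\le k_0).
\label{width}
\ee
Fatou's lemma extends this to $T=0$. Together these estimates give:

\medskip\noindent\textbf{Result 3.} \emph{Under the assumptions of Result 1, let $d<\alpha\le d+2$.}
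\begin{itemize}
\item[(a)] \emph{As $k\to0$, $S(k)/\Phi(A(k))$ tends to the identity, uniformly in $L$.}
\item[(b)] \emph{In the quantum solid, the oscillator strength of the mode $k$ concentrates at $\omega_k$ as $k\to0$, with the relative width bounded by Eqn.(\ref{width}).}
\item[(c)] \emph{If the solid is unstable, then $\delta^2/\delta_{\rm h}^2\to1$ as $L\to\infty$, and each component of $\sqrt n\,q_0/\delta_{\rm h}$ converges in total variation to a standard normal variable.}
\end{itemize}

In the three marginal cases, inserting the forms of $A$ from Appendix I into $\delta_{\rm h}^2$ gives, whatever the anharmonicity,
\be
\frac{\delta^2}{n}\sim
\begin{cases}
\dfrac{T}{\pi^2}\ln L&\text{for }d=1,\ \alpha=2,\ T>0,\\[2ex]
\dfrac{1}{\pi\sqrt M}\sqrt{\ln L}&\text{for }d=1,\ \alpha=3,\ T=0,\\[2ex]
\dfrac{T}{\pi^2}\ln\ln L&\text{for }d=2,\ \alpha=4,\ T>0.
\end{cases}
\ee

We close with three extensions.

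(i) The anharmonicity may itself have long range. Add $\frac12\sum_{x,z}|z|^{-\alpha'}\phi(q_x-q_{x+z})$ to $W$, where $\phi(t)=\int(1-\cos p\cdot t)\,m(dp)$ for a positive measure $m$ with $\int(1+|p|^2)\,dm<\infty$. By Appendix I and the addition formula for the cosine, the new terms couple the two halves through one more positive semidefinite kernel. So Eqn.(\ref{rp}) and the upper bound are unchanged. Since $\phi$ and its first two derivatives are bounded, Eqn.(\ref{energy}) persists, and Eqn.(\ref{hess}) holds with $\Delta$ replaced by the operator $A$ of exponent $\alpha'$. Result 2 follows for $\alpha'\ge\alpha$, and parts (a) and (c) of Result 3 follow for $\alpha'>\alpha$.

(ii) The springs may have finite range. Keep only $K_{\pm e_j}=1$ and $K_{\pm2e_j}=K_2>0$. Then $J$ is diagonal and non-negative, and $B=2K_2\sum_j(1-\cos2k_j)$. Results 1 and 2 hold with the same proofs. In particular this quantum solid is stable at $T=0$ in $d=2$ for every admissible $w$.

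(iii) For a chain at $T>0$, (H2) can be dropped and $w$ may depend on any fixed number of consecutive atoms. This admits the cubic--quartic Fermi--Pasta--Ulam, Toda and Morse potentials. We show in Appendix II that $\av{|q_0|}$ is then bounded, and $\inf_LI(g)>0$ for small $g\neq0$, if and only if $\alpha<2$.

\section{Conclusion}

We have shown that the thresholds $\alpha=2$ and $\alpha=3$, found in \cite{CD} for harmonic chains, are exact for a large class of anharmonic chains, and we have given the corresponding criterion in all dimensions. The reason is the inequality $\chi^{-1}\ge A-A_0$. A reflection symmetric cell energy, however strong, can remove no more stiffness than the short range operator $A_0$. For $\alpha\le d+2$ this loss is negligible at long wavelengths, and Peierls' calculation becomes quantitatively exact.

The bound gives no information at the corners $\{0,\pi\}^d$ of the Brillouin zone, where $B$ vanishes. It therefore leaves room for structural transitions such as dimerisation, and Result 2 shows that these cannot affect stability.

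Our results concern periodic boundary conditions and atoms labelled by lattice sites, so vacancies and dislocations are excluded. Apart from chains at $T>0$, they also require reflection symmetry. Whether the quantum chain with $2\le\alpha<3$ is stable at $T=0$ for every asymmetric non-convex potential is not decided here.

\section{Appendix {\rm I}}

\emph{Positivity of $J$.} Reflection positivity of power laws is known \cite{FILS}; we include the argument. For $\alpha>d$, scaling shows that $|z|^{-\alpha}=c\int_0^\infty m^{\alpha-d+1}Y_m(z)\,dm$ with $c>0$, where $Y_m$ is the Yukawa potential in $\mathbb R^d$. For $z_1\ne0$,
\[
Y_m(z)=\int\frac{d^{d-1}p}{(2\pi)^{d-1}}\,\frac{e^{-|z_1|\sqrt{p^2+m^2}}}{2\sqrt{p^2+m^2}}\,e^{ip\cdot z_\perp}.
\]
So $K_z$ is a positive superposition of the functions $\lambda^{|z_1|}e^{ip\cdot z_\perp}$ with $0<\lambda<1$. For $z=x-\theta y$, the sum over periodic images in the first direction turns such a function into
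\[
\frac{\lambda^{x_1}\lambda^{y_1}+\lambda^{L/2-x_1}\lambda^{L/2-y_1}}{1-\lambda^L}\,e^{ip\cdot(x_\perp-y_\perp)} .
\]
The superposition is thus a summable positive semidefinite kernel on $\{1,\dots,L/2-1\}\times\mathbb Z^{d-1}$. Test it on a transversely $L$-periodic function restricted to a large box, divide by the number of periods, and let the box grow. This gives $J\ge0$.

\emph{Long wavelengths.} By symmetry $A(k)=\sum_zK_z(1-\cos k\cdot z)$. For $\alpha<d+2$, the quantity $|k|^{d-\alpha}A(k)$ is a Riemann sum, and
\[
A(k)\sim|k|^{\alpha-d}\int_{\mathbb R^d}\frac{1-\cos y_1}{|y|^\alpha}\,d^dy .
\]
The integral equals $\pi$ for $d=1$, $\alpha=2$.

For $\alpha=d+2$, the terms with $|z|>1/|k|$ contribute $O(|k|^2)$. Replacing $1-\cos k\cdot z$ by $(k\cdot z)^2/2$ in the other terms costs $O(|k|^2)$. Hence $A(k)\sim\frac{\Omega_d}{2d}|k|^2\ln(1/|k|)$, where $\Omega_d$ is the area of the unit sphere ($\Omega_1=2$, $\Omega_2=2\pi$). In both cases $\Delta/A\to0$, and so $B/A\to1$.

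For $\alpha>d+2$, dominated convergence gives
\[
A(k)\sim\frac{|k|^2}2\sum_zK_zz_1^2,\qquad A_0(k)\sim\frac{|k|^2}2\sum_{z:\,z_1\ {\rm odd}}K_z .
\]
The second coefficient is strictly smaller than the first. Thus $B\ge cA$ near $k=0$ for every $\alpha>d$.

\section{Appendix {\rm II}}

Let $d=1$, $T>0$ and $W=\sum_xw(q_x,\dots,q_{x+r})$, with $r<L$ fixed and $w$ subject only to (H1). The derivation of Eqns.(\ref{energy})--(\ref{lower}) applies unchanged. For $\alpha\ge2$ we therefore have $I(g)\to0$ for all $g\ne0$, and Eqn.(\ref{bragg}) gives $\av{|q_0|}\to\infty$.

For $\alpha<2$, take $f_x=e(\delta_{x,0}-1/L)$ and $h(\tau)=T\sum_\nu\cos(\nu\tau)(M\nu^2+A)^{-1}f$ in Eqn.(\ref{ibp}). Then $\Xi=e\cdot q_0+\partial_hV$ and $\av{\Xi^2}\le(1+\kappa)\delta_{\rm h}^2$. Since $w$ depends only on differences and $\av{|\nabla w|}\le C$,
\be
\av{|e\cdot q_0|}\le\sqrt{1+\kappa}\;\delta_{\rm h}+C\int_0^\beta\sum_x|h_{x+1}(\tau)-h_x(\tau)|\,d\tau .
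\label{l1}
\ee
Write $h_x(\tau)=e\int_0^\infty\gamma_s(\tau)[P_s(x)-1/L]\,ds$, where
\[
\gamma_s(\tau)=T\sum_\nu e^{-sM\nu^2}\cos\nu\tau,\qquad P_s(x)=\frac1L\sum_ke^{-sA(k)}\cos kx .
\]
The heat kernel $\gamma_s$ is non-negative and has integral one over $[0,\beta]$.

Call a non-negative even function on $\mathbb Z/L\mathbb Z$ unimodal if it is non-increasing on $\{0,\dots,L/2\}$. Such functions are the non-negative combinations of indicators of centred arcs. They are closed under convolution, because the overlap of two arcs cannot increase as their centres move apart. The periodised coupling $\sum_m|x+mL|^{-\alpha}$ is convex on $0<x<L$ and symmetric about $L/2$. Hence the kernel of $t-A$ is unimodal for large $t$, and so is $P_s$, the kernel of $e^{-st}e^{s(t-A)}$. It follows that
\[
\sum_x|P_s(x+1)-P_s(x)|=2\,[P_s(0)-P_s(L/2)]\le\frac4L\sum_{k\ne0}e^{-sA(k)} .
\]
The integral in Eqn.(\ref{l1}) is therefore at most $\frac4L\sum_{k\ne0}1/A(k)$. For $\alpha<2$ this sum and $\delta_{\rm h}$ are bounded uniformly in $L$. So $\av{|q_0|}$ is bounded, and Eqn.(\ref{bragg}) gives $\inf_LI(g)>0$ for small $g$.

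\end{document}
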